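# A product inequality for repeats in words, and optimal bounds for gapped, approximate and two-dimensional runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximal repeats of any word of length $n$, with arm lengths $\ell$ and periods $p$, satisfy
$$\prod\Big(1+\frac{z^2\ell^2}{p^2}\Big)\le\frac{\sinh \pi zn}{\pi zn}\qquad(z>0).$$
The proof is Fourier-analytic, uses no periodicity lemma, and tolerates mismatches. It shows that the maximum number of $\alpha$-gapped repeats with $k$ mismatches is $\Theta(\alpha(k+1)n)$ and that the maximum number of $k$-mismatch runs is $\Theta(kn)$. We list both in optimal time. By separate combinatorial arguments we settle two further open problems: all maximal $\delta$-subrepetitions can be found in $O(n/\delta)$ time, and the maximum number of two-dimensional runs in an $n\times n$ array is $\Theta(n^2\log n)$.

## 1. Introduction

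### Definitions

Let $w=w[0..n)$ be a word. Intervals of positions consist of integers, and $\operatorname{per}$ denotes the smallest period of a factor.

For $1\le p<n$, *diagonal* $p$ is the interval $[0,n-p)$. A position $x$ on it is a *mismatch* if $w[x]\ne w[x+p]$.

A **$k$-repeat** of period $p$ is a nonempty interval $[a,a+\ell)$ of diagonal $p$ that is inclusion-maximal among intervals with at most $k$ mismatches. Its *arms* are $w[a..a+\ell)$ and $w[a+p..a+p+\ell)$, and its *span* is $[a,a+p+\ell)$. It is **$\alpha$-gapped** if $p\le\alpha\ell$. The arms may overlap.

The $0$-repeats are the usual **maximal repeats**. The $1$-gapped $k$-repeats are the maximal $k$-repetitions of Kolpakov and Kucherov [16].

A **$k$-run** of period $p$ is a maximal nonempty interval of values $a$ for which $[a,a+p)$ lies in diagonal $p$ and has at most $k$ mismatches. It is thus a maximal sequence of consecutive $k$-mismatch squares.

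A maximal repeat is *principal* if $p$ is the smallest period of its span. The span of a principal repeat is a **run** if $\ell\ge p$, and a **maximal $\delta$-subrepetition** if $\delta p\le\ell<p$.

A **2D-run** in an array is a subarray whose smallest horizontal and vertical periods are at most half its width and height respectively, and such that adding any adjacent row or column changes one of these periods [1, 6].

### Previous results

A word has $O(n)$ runs [15], and in fact fewer than $n$ [3]. The question of how far this linearity extends has been studied in four directions.

- **Gaps.** Kolpakov, Podolskiy, Posypkin and Khrapov [17] bounded the number of maximal $\alpha$-gapped repeats by $O(\alpha^2n)$ and asked for optimal bounds and algorithms. The order $\Theta(\alpha n)$ and $O(\alpha n)$-time algorithms were obtained in [7, 11]. The best explicit bound is $3(\pi^2/6+5/2)\alpha n\approx12.4\,\alpha n$, due to I and Köppl [12].
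- **Mismatches.** The $k$-runs can be listed in time $O(nk\log(n/k))$ [18] or $O(nk\log k+\text{output})$ [16]. Nakashima, Radoszewski and Waleń [19] proved that there are $O(nk\log k)$ $k$-runs and $k$-repetitions.
- **Small exponents.** Kolpakov [14] finds all maximal $\delta$-subrepetitions in $O(\frac n\delta\log\frac1\delta)$ time and states $O(n/\delta)$ as an open problem.
- **Two dimensions.** The maximum number of 2D-runs is $O(n^2\log^2n)$ [6] and $\Omega(n^2\log n)$ [10]. Closing this gap is posed as an open problem in [4].

### New results

**Theorem 1.** For every word of length $n$ and every $z>0$,
$$\prod_{\text{maximal repeats}}\Big(1+\frac{z^2\ell^2}{p^2}\Big)\le\frac{\sinh\pi zn}{\pi zn}.$$
For each fixed value of $zn$, the right-hand side is best possible.

**Theorem 2.** Let $\alpha>0$ and $k\ge0$. A word of length $n$ has fewer than

1. $3.08\,\alpha n$ maximal $\alpha$-gapped repeats;
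2. $8.4\,\alpha(k+1)n$ $\alpha$-gapped $k$-repeats;
3. $8.4\,(k+1)n$ $k$-runs.

Binary words attain bound 2 up to a constant factor when $\alpha\ge1$ and $n\ge16\alpha(k+1)$. They attain bound 3 up to a constant factor when $k\ge2$ and $n\ge17k$.

The algorithms below are deterministic, for the word RAM and an integer alphabet of size $n^{O(1)}$.

**Theorem 3.** For $\alpha\ge1$, all $\alpha$-gapped $k$-repeats can be listed in $O(\alpha(k+1)n)$ time. All $k$-runs can be listed in $O((k+1)n)$ time.

**Theorem 4.** For $0<\delta<1$, all maximal $\delta$-subrepetitions can be listed in $O(n/\delta)$ time.

**Theorem 5.** An $n\times n$ array has $O(n^2\log n)$ 2D-runs. Hence the $O(n^2\log n+\text{output})$ algorithm of [1] lists them in $O(n^2\log n)$ time.

Each running time matches the worst-case output size. Sections 2–4 prove Theorems 1–3. Sections 5 and 6 do not depend on the Fourier argument.

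## 2. The inequality

The idea is that the autocorrelation of a word has a nonnegative Fourier transform at every factor length, and that a suitable combination of these inequalities counts maximal repeats. This use of positivity is in the spirit of Delsarte's bounds for codes [9].

Call $f\in C^2[0,\infty)$ *admissible* if $f(0)=f'(0)=0$, $f''$ is bounded, and
$$\Phi_f(s,\theta):=\sum_{p\ge1}\frac{f''(s/p)}{p^2}\,(1-\cos p\theta)\ \ge\ 0\qquad(s>0,\ 0\le\theta\le\pi).$$

Fix $\lambda\in[0,1)$. On every diagonal, *erase* each mismatch independently with probability $\lambda$. Let $\mathcal R_\lambda$ be the random collection, over all diagonals, of maximal nonempty intervals that contain no unerased mismatch. Each member has a length $\ell$ and a diagonal $p$. The collection $\mathcal R_0$ consists of the maximal repeats.

**Proposition 6.** If $f$ is admissible and $z>0$, then
$$\mathbb E\sum_{\mathcal R_\lambda}f(z\ell/p)\ \le\ \sum_{p\ge1}f(zn/p).$$

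*Proof.* For real $t\in[0,n]$ and $p\ge1$, put
$$m_t(p)=m_t(-p)=\mathbb E\sum(\ell-t)_+,\qquad m_t(0)=n-t,$$
where the sum is over the members of $\mathcal R_\lambda$ on diagonal $p$. We claim that
$$\widehat m_t(\theta):=\sum_{p\in\mathbb Z}m_t(p)e^{\mathrm ip\theta}\ge0. \tag{1}$$

The function $m_t$ is linear in $t$ between consecutive integers, and $m_n=0$. So we may assume that $t<n$ is an integer. Then $\sum(\ell-t)_+$ counts the intervals of length $t+1$ on diagonal $p$ that have no unerased mismatch. Let $d(x,y)$ be the Hamming distance between $w[x..x+t]$ and $w[y..y+t]$, for $0\le x,y<n-t$. With the convention $0^0=1$,
$$m_t(p)=\sum_{y-x=p}\lambda^{d(x,y)}\qquad(p\in\mathbb Z).$$

Choose a random set $S\subseteq\{0,\dots,t\}$ by including each offset independently with probability $1-\lambda$. Call $x$ and $y$ equivalent if $w[x+h]=w[y+h]$ for all $h\in S$. This happens with probability $\lambda^{d(x,y)}$. Therefore
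$$\widehat m_t(\theta)=\mathbb E\sum_{\text{classes }C}\Big|\sum_{x\in C}e^{\mathrm ix\theta}\Big|^2,$$
which proves (1).

Taylor's formula and Fourier inversion give, for $0\le\ell\le n$,
$$f(z\ell/p)=\frac{z^2}{p^2}\int_0^n(\ell-t)_+\,f''(zt/p)\,dt,$$
$$m_t(0)-m_t(p)=\frac1\pi\int_0^\pi(1-\cos p\theta)\,\widehat m_t(\theta)\,d\theta.$$
Since $f''$ is bounded, sums and integrals may be exchanged, and we obtain
$$\sum_{p\ge1}f(zn/p)-\mathbb E\sum_{\mathcal R_\lambda}f(z\ell/p)=\frac{z^2}{\pi}\int_0^n\!\!\int_0^\pi\Phi_f(zt,\theta)\,\widehat m_t(\theta)\,d\theta\,dt\ \ge0.\qquad\square$$

**Lemma 7.** The functions $f(x)=\ln(1+x^2)$ and $g(x)=\int_{1/x^2}^\infty e^{-v}\,\frac{dv}v$, with $g(0)=0$, are admissible.

*Proof.* Only the condition $\Phi\ge0$ needs proof.

For $f$, we have $p^{-2}f''(s/p)=\partial_s\frac{2s}{p^2+s^2}$. Put $u=\pi-\theta$. The classical Fourier series of $\cosh$ gives
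$$\sum_{p\ge1}\frac{2s(1-\cos p\theta)}{p^2+s^2}=\pi\,\frac{\cosh\pi s-\cosh us}{\sinh\pi s}.$$
Differentiating in $s$ and using $0\le u\le\pi$,
$$\Phi_f=\pi\,\frac{\pi\cosh us\,\cosh\pi s-u\sinh us\,\sinh\pi s-\pi}{\sinh^2\pi s}\ \ge\ \pi^2\,\frac{\cosh\theta s-1}{\sinh^2\pi s}\ \ge0.$$

For $g$, we have
$$p^{-2}g''(s/p)=2s^{-2}\,(2p^2/s^2-1)\,e^{-p^2/s^2}.$$
If $s\le\sqrt2$, every term of $\Phi_g$ is nonnegative.

Let $s>\sqrt2$ and put $F(y)=y^2e^{-y^2}$. The Fourier transform of $(1-2x^2)e^{-x^2}$ is $2\sqrt\pi\,F(\xi/2)$. Poisson summation therefore gives
$$\Phi_g=\frac{2\sqrt\pi}{s}\sum_{j\in\mathbb Z}\big[F(\pi sj+s\theta/2)-F(\pi sj)\big].$$
The term $j=0$ is nonnegative. For $j\ge1$, the terms $\pm j$ add up to
$$F(\pi sj+s\theta/2)+F(\pi sj-s\theta/2)-2F(\pi sj).$$
All three arguments are at least $\pi s/2>2$. On $[2,\infty)$ we have $F''(y)=(4y^4-10y^2+2)e^{-y^2}>0$, so this expression is nonnegative by convexity. $\square$

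**Proof of Theorem 1.** Apply Proposition 6 with $\lambda=0$ and $f(x)=\ln(1+x^2)$, and use Euler's product $\prod_{p\ge1}(1+y^2/p^2)=\sinh(\pi y)/(\pi y)$.

The unary word has one maximal repeat for each $p<n$, with $\ell=n-p$. For $z=y/n$, its product tends to Euler's product as $n\to\infty$. This proves sharpness. $\square$

## 3. Proof of Theorem 2

### Upper bounds

Call $(a,p)$ an *$(\alpha,k)$-start* if

- $a=0$ or $a-1$ is a mismatch on diagonal $p$, and
- the interval $[a,a+\lceil p/\alpha\rceil)$ lies in that diagonal and has at most $k$ mismatches.

**Lemma 8.** There are fewer than $8.4\,\alpha(k+1)n$ $(\alpha,k)$-starts, and fewer than $3.08\,\alpha n$ if $k=0$.

*Proof.* The function $g$ is nonnegative and increasing, so
$$\sum_{p\ge1}g(zn/p)\le zn\int_0^\infty g(1/x)\,dx=zn\int_0^\infty\frac{e^{-v}}{\sqrt v}\,dv=\sqrt\pi\,zn.$$
Take $z=3\alpha$ in Proposition 6. Each member of $\mathcal R_\lambda$ with $p\le\alpha\ell$ contributes at least $g(3)$. The series for the exponential integral gives
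$$g(3)>\ln9-\gamma+\tfrac19-\tfrac1{324}>1.728,$$
where $\gamma$ is Euler's constant. Hence the expected number of such members is at most $3\sqrt\pi\,\alpha n/g(3)<3.08\,\alpha n$.

Take $\lambda=k/(k+1)$. A start $(a,p)$ is the left end of such a member whenever the mismatches in its interval are all erased and the mismatch $a-1$, if present, is not. This has probability at least $(1-\lambda)\lambda^k$. That quantity equals $1$ for $k=0$ and always exceeds $1/(e(k+1))$. Different starts give different members, and $3.08\,e<8.4$. $\square$

An $\alpha$-gapped $k$-repeat is determined by its left end and its period, and these form an $(\alpha,k)$-start.

A $k$-run is also determined by its left end $a$ and its period $p$. If $a>0$, then $[a-1,a-1+p)$ has more mismatches than $[a,a+p)$, so $a-1$ is a mismatch. Thus $(a,p)$ is a $(1,k)$-start. All three upper bounds follow.

### Lower bound for $k$-repeats

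Take the length-$n$ prefix of $(0011)^\infty$. On every odd diagonal, matches and mismatches alternate. So every interval of length $2k+1$ that begins with a match is a $k$-repeat. There are $\Omega(\alpha(k+1))$ odd values $p\le\alpha(2k+1)$. When $n\ge16\alpha(k+1)$, each of them contributes $\Omega(n)$ $\alpha$-gapped $k$-repeats.

### Lower bound for $k$-runs

Let $k\ge2$ and $m=\lfloor(k+1)/3\rfloor$. Define a binary word $v$, indexed by $[-16m,18m)$, with ones exactly on the following sets:

- $C^-$, the even numbers in $[-16m,-12m)$;
- $A=\{-8m-2i:0\le i<m\}$;
- $B=\{6m+2i:1\le i\le k+1-2m\}\subseteq(6m,12m]$;
- $C^+$, the odd numbers in $[14m,18m)$.

Fix $p=14m+2j$ with $0\le j<m$. Let $D(c)$ be the number of $x\in[c-p,c)$ with $v[x]\ne v[x+p]$.

The interval $[-p,p)$ contains $(m+j)+m+(k+1-2m)+j=k+1+2j$ ones. Exactly $j$ positions $x\in[-p,0)$ satisfy $v[x]=v[x+p]=1$, namely those of $A\cap(B-p)$. Hence $D(0)=k+1$.

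For $0\le c<2m$ we have $v[c]=0$, so
$$D(c+1)-D(c)=v[c+p]-v[c-p]=(-1)^{c+1}.$$
Thus $D$ alternates between $k+1$ and $k$ on $[0,2m]$. Each odd $c$ gives an isolated $k$-mismatch square, which is a $k$-run.

This yields $m^2$ $k$-runs in a word of length $34m\le17k$. They survive concatenation of copies of $v$, which gives $\Omega(kn)$ $k$-runs. $\square$

## 4. Proof of Theorem 3

We use three known tools.

**(T1)** After $O(n)$ preprocessing, the following queries are available [13].

- Longest common extension (LCE) queries, in both directions, in $O(1)$ time.
- The occurrences of a factor $Y$ within a factor of length less than $2|Y|$, returned as one arithmetic progression, in $O(1)$ time.
- The smallest period of a factor, in $O(\log n)$ time.

**(T2)** For $\alpha\ge1$, all maximal $\alpha$-gapped repeats, including those with overlapping arms, can be listed in $O(\alpha n)$ time [11, 12].

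**(T3)** All occurrences of a pattern with at most $k\ge1$ mismatches in a text of length $N$ can be listed in $O(N\sqrt{k\log(k+1)})$ time, once the letters are sorted [2].

Repeated LCE queries list consecutive mismatches of a diagonal in constant time each. These are the standard "kangaroo jumps".

A *block of length $L$* is an interval $[jL,(j+1)L)$. For $p\ge4\alpha$, let $L(p)\ge2$ be the power of two with
$$2\alpha L(p)\le p<4\alpha L(p).$$
Every interval of length at least $p/\alpha$ contains a block of length $L(p)$.

A block of length $L(p)$ on diagonal $p$ is *dirty* if it has between $1$ and $k$ mismatches. A *seed* on diagonal $p$ is a dirty block or a maximal repeat of length at least $L(p)$. A mismatch is *relevant* if it lies in a seed, or is one of the $k+1$ nearest mismatches on either side of a seed. Put $K=k+1$.

**Lemma 9.** There are $O(\alpha Kn)$ relevant mismatches and $O(\alpha Kn)$ seeds.

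*Proof.* Each relevant mismatch is immediately followed or immediately preceded by $L(p)/2>p/(8\alpha)$ positions of its diagonal that contain at most $2k$ mismatches. To see this, look towards the seed if the mismatch is outside it, and towards the farther end of the seed otherwise.

So each relevant mismatch gives its own $(8\alpha,2k)$-start in $w$ or in the reversal of $w$, and Lemma 8 applies.

Dirty blocks on a diagonal are disjoint, and each contains a relevant mismatch. The other seeds are maximal $4\alpha$-gapped repeats. $\square$

**Lemma 10.** All dirty blocks can be listed in $O(\alpha Kn)$ time.

*Proof.* We may assume $k\ge1$. A *task* consists of a block $X$ of length $L$ and a range of at most $L$ consecutive shifts $p$, all with $L(p)=L$ and $X+p\subseteq[0,n)$. For each $L$, $O(\alpha n/L)$ tasks suffice.

*Short blocks: $L<K^4$.* Sort the letters involved, apply (T3), and discard exact occurrences using LCE queries. This costs $O(L\sqrt K\log K)$ per task. There are $O(\log K)$ such values of $L$, so the total is $O(\alpha n\sqrt K\log^2K)=O(\alpha Kn)$.

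*Long blocks: $L\ge K^4$.* We solve each task in time $O(K^5)$ plus its output size. Summing over $L$ and applying Lemma 9 then gives the result. The method is the familiar comparison with a periodic background, as in [5].

Cut $X$ into $K$ nearly equal pieces. If $X$ is dirty on diagonal $p$, some piece has no mismatch. For each piece $Y$, we report the shifts for which $X$ is dirty and $Y$ is its first mismatch-free piece. A single shift can be tested in $O(K)$ time.

By (T1), the shifts at which $Y$ matches exactly form $O(K)$ disjoint arithmetic progressions. Progressions with at most two terms are tested directly. In any other progression, the difference $d\le|Y|/2$ is a period of $w[Y]$. It is also a period of $w[U]$, where $U$ is the union of the intervals $Y+p$ over the progression.

Let $Z$ and $Z'$ be the two-sided $d$-periodic words that agree with $w$ on $Y$ and on $U$, respectively. Then $Z[x]=Z'[x+p]$ for every $p$ in the progression.

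Let $D$ consist of the $K$ nearest positions on each side of $Y$ where $w$ differs from $Z$, or all such positions on a side that has fewer. Define $D'$ in the same way from $U$ and $Z'$. Each of these positions is found with two LCE queries: compare the next $d$ letters with the appropriate factor of $w[Y]$, and then compare $w$ with itself shifted by $d$.

Suppose that $D$ and $D'-p$ are disjoint. Moving outwards from $Y$ on either side, the mismatches of diagonal $p$ are exactly the elements of $D\cup(D'-p)$, at least until $K$ of them have been seen on that side. So if this union has at most $k$ elements in $X$, they are exactly the mismatches in $X$. Otherwise $X$ has more than $k$ mismatches.

Let $E$ be the set of the $K+1$ piece boundaries. Call the $O(K^2)$ differences in $D'-(D\cup E)$ *critical*. Strictly between consecutive critical values, the sets $D$ and $D'-p$ are disjoint, and no point of $D'-p$ changes piece. The answer to our test is therefore constant on each such part of the progression.

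We test every critical term and one representative of every part, and report the successful terms and parts. This costs $O(K^3)$ per progression, plus the output. A task has $O(K^2)$ progressions. $\square$

**The algorithm.**

1. On the diagonals $p<4\alpha$, list all mismatches by scanning. This takes $O(\alpha n)$ time.
2. On the other diagonals, compute the seeds using (T2) and Lemma 10. Radix-sort them by diagonal and position, and merge overlapping seeds.
3. List the mismatches inside the merged seeds. In each remaining gap, list up to $K$ mismatches from each end that touches a seed, staying inside the gap. This finds exactly the relevant mismatches, each at most twice.
4. Add sentinels $-1$ and $n-p$ to the list of diagonal $p$. One LCE query decides whether an unlisted mismatch separates two consecutive entries. Cut the list into *chunks* at such places.

By Lemma 9, these steps take $O(\alpha Kn)$ time.

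Consider an interval of length at least $p/\alpha$ with at most $k$ mismatches. If $p\ge4\alpha$, it contains a block that is a seed or lies inside an exact seed. Hence its mismatches, together with the nearest mismatch or sentinel on each side, lie in one chunk. If $p<4\alpha$, the whole diagonal is one chunk.

The $\alpha$-gapped $k$-repeats are therefore the sufficiently long intervals lying strictly between entries $x_i$ and $x_{i+K}$ of a chunk, together with the sufficiently long whole diagonals that have fewer than $k$ mismatches.

For $k$-runs, take $\alpha=1$ and slide a window of length $p$ between the first and last entries of each chunk. Jump directly between the moments when a mismatch enters or leaves the window. Both procedures take time linear in the lists. $\square$

## 5. Proof of Theorem 4

Put $\alpha=1/\delta$ and list the $O(\alpha n)$ maximal $\alpha$-gapped repeats by (T2). We must decide which of them are principal. Let $M=\lceil\log_2n\rceil^2$; we may assume $M\ge4$.

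### Periods $p\le\alpha M$

As observed in [17], a listed repeat is non-principal exactly when its span lies in the span of a listed repeat of smaller period. Indeed, a smaller period of the span extends to a maximal repeat with longer arms, and that repeat is again $\alpha$-gapped.

We use the sweep of [17] with a different data structure. Write spans as $[a,b)$, and process the repeats in lexicographic order of $(a,p)$, obtained by radix sort. Maintain a linked list of pairs $(p,b)$ from processed repeats, increasing in both coordinates. The invariant is that every processed pair $(p,b)$ has an entry $(p',b')$ with $p'\le p$ and $b'\ge b$.

For a new repeat, find the entry with the largest key $p'\le p$.

- If this entry exists and $b'\ge b$, the repeat is non-principal. Here $p'\neq p$, because distinct maximal repeats of the same period do not have nested spans.
- Otherwise the repeat is principal. Delete the entries with key at least $p$ and end at most $b$, which are consecutive in the list, and insert $(p,b)$.

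Split the keys into $\lceil\alpha\rceil$ buckets of $M$ consecutive values. Store each bucket as a tree of bit masks with fan-out $\Theta(\log n)$ and constant depth. With table lookup, updates and predecessor searches within a bucket take $O(1)$ time.

For fixed $a$, the queried keys increase, and updates affect only keys at least as large as the current one. So a single left-to-right pass over the buckets keeps track of the last nonempty bucket before the current one. The cost is $O(\alpha)$ per value of $a$ and amortized $O(1)$ per repeat, which is $O(\alpha n)$ in total.

### Periods $p>\alpha M$

Assign each repeat to the first block $X$ of length $L=L(p)$ inside its left arm. Since $L>M/4$, there are only $O(n/M)$ possible blocks. Group the repeats by block using radix sort, and compute $q=\operatorname{per}(w[X])$ for each block.

If $q>L/2$, occurrences of $w[X]$ are more than $L/2$ apart. Then only $O(\alpha)$ repeats are assigned to $X$, and we test each with one period query.

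Suppose $q\le L/2$. Then $X$ and $X+p$ extend to runs $\rho=[s,t)$ and $\rho'=[s',t')$ of period $q$, which we find by LCE queries. The repeats with the same $X$ and the same $\rho'$ form a *family*. Two occurrences of $w[X]$ at distance at most $L/2$ extend to the same run. So each block has $O(\alpha)$ families.

A family has at most two members with $p\in\{s'-s,\ t'-t\}$, and we test these directly. Call the other members *ordinary*, and put
$$\mu=\max(s'-s,\ t'-t),\qquad\tau=s'-t+q.$$

**Lemma 11.** An ordinary member of period $p$ has span
$$F_p=[\max(s,s'-p),\ \min(t+p,t')).$$
If $p-q\ge\mu$, it is not principal. If $p-q<\mu$, it is principal if and only if $\operatorname{per}(w[F_p])\ge\tau$.

*Proof.* The shift by $p$ aligns the periodic extensions of the two runs, because it aligns them on $X$. So $\rho\cap(\rho'-p)$ has no mismatch. At each end of this interval exactly one of the two runs stops, so the next position is a mismatch or lies outside the diagonal. This gives the formula for $F_p$.

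If $p-q\ge\mu$, then $F_p=[s,t')$. The shift by $p-q>0$ also aligns the periodic extensions, and it maps $[s,t'-p+q)\subseteq\rho$ into $\rho'$. So $p-q$ is a period of $w[F_p]$.

Now let $p-q<\mu$. Since $X\subseteq[s'-p,t)$, we have $p\ge\tau$. This proves the "only if" direction.

For the converse, write $F_p=[a,b)$ and suppose that its smallest period $p'$ satisfies $\tau\le p'<p$. If $t+p'<b$, then $w[t-q]\ne w[t]$ implies $w[t-q+p']\ne w[t+p']$. This is impossible, because $p'\ge\tau$ places both of the latter positions in $\rho'$. Hence $b\le t+p'<t+p$, which forces $b=t'$ and $p'\ge t'-t$. By the mirror argument, $a=s$ and $p'\ge s'-s$. Thus $p'\ge\mu$.

Both $X+p'$ and $X+p$ are now occurrences of $w[X]$ inside $\rho'$. The first $q$ letters of $w[X]$ form a primitive word, so $q$ divides $p-p'$. Therefore $p-q\ge p'\ge\mu$, a contradiction. $\square$

The spans $F_p$ grow with $p$, so $\operatorname{per}(w[F_p])$ is nondecreasing in $p$. After discarding the ordinary members with $p-q\ge\mu$, one binary search classifies all remaining ordinary members of the family. It uses $O(\log n)$ period queries and hence $O(\log^2n)$ time.

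There are $O(\alpha n/M)$ families and direct tests. The total time is therefore $O(\alpha n)$, which proves Theorem 4. $\square$

A standard example shows optimality for $1/n\le\delta\le1/2$. In the word $ab_1ab_2ab_3\cdots$, with distinct letters $b_i$, any two letters $a$ at distance at most $1/\delta$ delimit a maximal $\delta$-subrepetition. There are $\Omega(n/\delta)$ such pairs.

## 6. Proof of Theorem 5

Call a run of a word *exposed* if a letter immediately before or after it does not occur inside it. The new ingredient is part (b) of the next lemma: long exposed runs are rare. Part (a), and the use of strips whose height is a power of two, follow [1, 6].

We use two classical facts.

- **Fine–Wilf lemma.** A word with periods $p$ and $q$ and length at least $p+q$ has period $\gcd(p,q)$.
- **Three squares lemma** [8]. If three primitively rooted squares with root lengths $p_1<p_2<p_3$ start at the same position, or end at the same position, then $p_1+p_2\le p_3$.

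**Lemma 12.** In a word of length $n$:

(a) at most two runs with length in $[L,2L)$ share a given right end, and likewise a given left end;

(b) at most $16n/h$ exposed runs have length at least $h$.

*Proof.* (a) Three such runs would have distinct periods $p_1<p_2<p_3<L$. The three squares lemma gives $p_1+p_2<L$. The first two runs share $L$ letters, and this common factor has period $\gcd(p_1,p_2)<p_2$ by Fine–Wilf. This contradicts the primitivity of the root of the second run.

(b) Consider runs with length in $[L,2L)$ that are exposed on the right. Let $[s,t)$ and $[s',t')$ be two of them with $t<t'$, and let $p'<L$ be the period of the second.

If $t'-t\le L/2$, then position $t$ lies in the second half of $[s',t')$, so $w[t]=w[t-p']$. But $t-p'\in[s,t)$, which contradicts the exposure of the first run.

So distinct right ends are more than $L/2$ apart. They all lie in $[L,n)$, so by (a) there are at most $4n/L$ such runs. Add the runs exposed on the left, and sum over $L=h,2h,4h,\dots$ $\square$

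For an interval $I$ of rows, let $H_I$ be the length-$n$ word whose letters are the columns of the array restricted to $I$. For an interval $J$ of columns, define $V_J$ symmetrically.

Let $I\times J$ be a 2D-run. Then $J$ is a run of $H_I$. Indeed, an adjacent column that continued the horizontal period would be a copy of a column of the 2D-run, so adding it would change neither period. In the same way, $I$ is a run of $V_J$.

By transposition, it suffices to count the 2D-runs with $|I|\le|J|$.

**Case 1: $J$ is exposed in $H_I$.** For fixed $I$, Lemma 12(b) leaves at most $16n/|I|$ choices of $J$. There are at most $n$ row intervals of each height. So this case contributes at most
$$16n^2\sum_{h\le n}\frac1h=O(n^2\log n).$$

**Case 2: $J$ is not exposed in $H_I$.** Let $L$ be the power of two with $L\le|I|<2L$, and let $I'$ consist of the first $L$ rows of $I$. The vertical period $q$ of the 2D-run satisfies $q\le|I|/2<L$.

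On the rows $I$, each column adjacent to $J$ equals some column of $J$. Hence the columns of $J$ and the adjacent columns all have vertical period $q$ on $I$. Two of these columns are therefore equal on $I$ if and only if they are equal on $I'$. It follows that $J$ is also a run of $H_{I'}$.

There are $O(n\log n)$ choices of $I'$. For each, the word $H_{I'}$ has fewer than $n$ runs $J$ [3]. Given $I'$ and $J$, the interval $I$ is a run of $V_J$ with a prescribed left end and with length in $[L,2L)$. By Lemma 12(a), there are at most two choices for it. So this case also contributes $O(n^2\log n)$. $\square$

## 7. What remains open

We have not determined the best constant in the first bound of Theorem 2. It is at least $1$, by the following computation.

Take independent, identically distributed letters, any two of which agree with probability $r<1$. An interior interval of length $\ell$ on a diagonal $p\ge\ell+2$ is a maximal repeat with probability $(1-r)^2r^\ell$. As $n\to\infty$, these intervals contribute
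$$\sum_{\ell\ge1}(\lfloor\alpha\ell\rfloor-\ell-1)_+\,(1-r)^2r^\ell=r\alpha-O(1)$$
expected maximal $\alpha$-gapped repeats per position. Since $r$ can be arbitrarily close to $1$, the best constant lies between $1$ and $3.08$.
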